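\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\defcone{\operatorname{Def}}
\def\tes{\operatorname{Tes}}
\def\flow{\operatorname{Flow}}
\def\supp{\operatorname{supp}}
\def\sgn{\operatorname{sgn}}
\def\0{{\boldsymbol{0}}}
\def\ba{{\boldsymbol{a}}}
\def\bb{{\boldsymbol{b}}}
\def\beff{{\boldsymbol{f}}}
\def\bg{{\boldsymbol{g}}}
\def\bu{{\boldsymbol{u}}}
\def\bv{{\boldsymbol{v}}}
\def\bw{{\boldsymbol{w}}}
\def\bx{{\boldsymbol{x}}}
\def\bz{{\boldsymbol{z}}}
\def\bbeta{{\boldsymbol{\beta}}}
\def\bmu{{\boldsymbol{\mu}}}
\def\bzeta{{\boldsymbol{\zeta}}}
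\def\Hs{{\boldsymbol{\eta}}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}

\title{Deformation cones of flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tesler polytopes are the flow polytopes $\flow_n(\ba)$ on the complete graph whose net flow $\ba\in\R^n$ is non-negative. Lee and Liu computed their deformation cones, which are simplicial modulo translations. We first compute the deformation cone of every flow polytope, for any acyclic graph and any net flow. We then determine exactly which cones arise: every pointed rational polyhedral cone does, already on the complete graph and with a single negative entry in $\ba$. Finally, we show that the polytopes $\flow_n(\ba)$ have $2^{n^2-n\log_2n+O(n)}$ different normal fans, and we answer a question of Gutekunst, M\'esz\'aros and Petersen on the number of chambers of the Kostant partition function.
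\end{abstract}

\maketitle

\section{Introduction}

Given an acyclic directed graph $G$ on $[n+1]=\{1,\dots,n+1\}$ and a vector $\ba\in\R^n$, the flow polytope $\flow_G(\ba)$ consists of the non-negative flows on $G$ with net flow $a_i$ at each vertex $i\le n$. We write $\flow_n(\ba)$ when $G$ is the complete graph. The lattice points of $\flow_n(\ba)$ are counted by the Kostant partition function \cite{BV,DS}. For $\ba\in\R^n_{\ge0}$ one obtains the Tesler polytope $\tes_n(\ba)$ of M\'esz\'aros, Morales and Rhoades \cite{MMR}.

A polytope $Q$ is a \emph{deformation} of $P$ when its normal fan coarsens that of $P$. The deformations of $P$ are parametrized by a polyhedral cone, the \emph{deformation cone}, which is the closure of McMullen's type cone \cite{CL,McM}. Lee and Liu \cite[Theorem 1.1]{LL} found this cone for $\tes_n(\ba_0)$ with $\ba_0\in\R^n_{>0}$. Modulo translations it is an orthant of dimension $n-1$, and its points correspond to Tesler polytopes. They also decided which $\flow_n(\bb)$ are deformations of $\tes_n(\ba_0)$ \cite[Theorem 1.2]{LL}. Simplicial deformation cones occur as well for all combinatorial products of simplices \cite{CDGRY} and for all $0/1$-polytopes \cite{HPS}, which include the flow polytopes with one unit of supply.

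In this paper we remove the restrictions on the graph and on the signs of $\ba$. Put $a_{n+1}=-(a_1+\dots+a_n)$, $\ba(S)=\sum_{i\in S}a_i$ and $\sigma_k(\ba)=\ba([k])$. Call $S\subseteq[n+1]$ an \emph{$\ba$-cut} if some flow in $\flow_G(\ba)$ uses no edge entering $S$ and at most one edge leaving $S$, and let
\[
C(\ba):=\{\bb\in\R^n \mid \bb(S)\ge0\text{ for every $\ba$-cut }S\}.
\]
We write $\Hs(\bbeta)$ for the net flow vector of $\bbeta\in\R^E$. The \emph{reduction} $\ba^\circ$ is the net flow obtained by translating $\flow_G(\ba)$ until every coordinate has minimum zero. (Precise definitions are in Section \ref{sec:prelim}.)

\begin{thm}\label{thm:cone}
Let $G=([n+1],E)$ be an acyclic directed multigraph, and let $\flow_G(\ba)$ be non-empty.
\begin{enumerate}
\item The deformation cone of $\flow_G(\ba)$ is
\[
\{(\bb,\bbeta)\in\R^n\times\R^E \mid \bb+\Hs(\bbeta)\in C(\ba^\circ)\}.
\]
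Each deformation is a translation of $\flow_G(\bb)$ for exactly one $\bb\in C(\ba^\circ)$. A non-empty $\flow_G(\bb)$ is a deformation of $\flow_G(\ba)$ if and only if $\bb^\circ\in C(\ba^\circ)$.
\item Suppose $G$ is the complete graph. Then
\begin{equation}\label{eq:red}
\sigma_k(\ba^\circ)=\min\{\sigma_k(\ba),\ \sigma_{k-1}(\ba)+\sigma_{k+1}(\ba)\}\qquad(1\le k\le n).
\end{equation}
Moreover, $S$ is an $\ba$-cut if and only if $\ba(S)\ge0$ and, for some $i\in[n]$,
\begin{equation}\label{eq:cut}
\begin{aligned}
0&\le \ba(S\cap[k])\le\sigma_k(\ba)&&\text{for }1\le k\le i,\\
0&\le -\ba(S\setminus[k])\le\sigma_k(\ba)&&\text{for }i\le k\le n.
\end{aligned}
\end{equation}
\end{enumerate}
\end{thm}

The Tesler case is worked out in Example \ref{ex:tesler}. The principle behind part (1) is classical. Type cones can be read off from a Gale dual vector configuration \cite{McM}, and the resulting chamber decomposition of the space of net flows was studied in \cite{BV,DS,Hille}. Theorem \ref{thm:cone} makes this principle explicit for all net flows, generic or not.

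Unlike the inequalities of Lee and Liu, those defining $C(\ba)$ may be redundant, and one would like to know what these cones can look like. Our main result gives a complete answer.

\begin{thm}\label{thm:univ}
The following conditions on a convex cone $C$ are equivalent.
\begin{enumerate}
\item $C$ is linearly isomorphic to a pointed rational polyhedral cone.
\item $C$ is linearly isomorphic to the deformation cone, modulo translations, of a flow polytope.
\item $C$ is linearly isomorphic to the deformation cone, modulo translations, of $\flow_n(\ba)$ for some $n$ and some $\ba\in\Z^n$ with $a_1,\dots,a_{n-1}>0>a_n$.
\end{enumerate}
\end{thm}

Up to translation, the polytope in (3) is obtained from $\tes_n(a_1,\dots,a_{n-1},0)$ by imposing a lower bound on the flow along the last edge. So a single extra inequality takes us from orthants to arbitrary rational cones.

The proof also shows that every pointed rational cone is linearly isomorphic to a closed face of some \emph{resonance arrangement}, the arrangement of all hyperplanes $\bx(S)=0$ in $\R^n$ with $\emptyset\ne S\subseteq[n]$. The closest earlier result that we know is K\"uhne's theorem \cite{Kuhne} that every rational arrangement is a minor of a resonance arrangement. A minor allows unwanted hyperplanes to be deleted, whereas we must keep all of them from cutting the prescribed cone.

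Lastly, we count deformation cones. The polytopes $\tes_n(\ba)$ have $2^{n-1}$ different normal fans \cite{LL}. Let $N_n$ be the number of different normal fans of the polytopes $\flow_n(\ba)$. It is closely related to the number $K_n$ of chambers of the Kostant partition function of type $A_n$, which is known for $n\le6$ \cite{DS}. Let $R_n$ be the number of chambers of the resonance arrangement in $\R^n$, and $T_n$ the number of Boolean threshold functions of $n$ variables. Gutekunst, M\'esz\'aros and Petersen \cite[Problem 1]{GMP} asked whether
\[
R_n<K_{n+1}<\tfrac12T_n\qquad\text{for all }n\ge3,
\]
and in particular whether $\log_2K_{n+1}\sim n^2$. We settle all three assertions.

\begin{thm}\label{thm:count}
\begin{enumerate}
\item Both $\log_2N_n$ and $\log_2K_n$ equal $n^2-n\log_2n+O(n)$.
\item We have $R_n<K_{n+1}$ for all $n\ge2$.
\item The ratio $K_{n+1}/T_n$ is unbounded. In particular, $K_{n+1}<\frac12T_n$ fails for infinitely many $n$.
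\end{enumerate}
\end{thm}

\section*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and collects the results that we quote. Theorem \ref{thm:cone} is proved in Section \ref{sec:cone}, where we also show that recognizing deformations among flow polytopes is coNP-complete. Sections \ref{sec:univ} and \ref{sec:count} contain the proofs of Theorems \ref{thm:univ} and \ref{thm:count}, and can be read independently of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flow polytopes}
Throughout, $G=([n+1],E)$ is an acyclic directed multigraph. The complete graph has one edge $(i,j)$ for each pair $i<j$. Every vector in $\R^n$ that plays the role of a net flow is given an $(n+1)$-st coordinate making the sum zero. In particular $\sigma_0=\sigma_{n+1}=0$. For $\beff\in\R^E$ let
\[
\eta_i(\beff)=\sum_{e\text{ leaving }i}f_e-\sum_{e\text{ entering }i}f_e,\qquad \Hs(\beff)=(\eta_1(\beff),\dots,\eta_n(\beff)).
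\]
On the complete graph these are the hook sums of \cite{LL}. The \emph{flow polytope} is
\[
\flow_G(\ba):=\{\beff\in\R^E_{\ge0}\mid\Hs(\beff)=\ba\},
\]
and its points are called \emph{$\ba$-flows}. For an $\ba$-flow, $\ba(S)$ is the flow leaving $S$ minus the flow entering $S$. Thus $\ba(S)\ge0$ for every $\ba$-cut $S$, that is, $\ba\in C(\ba)$.

By Gale's theorem \cite{Gale}, an $\ba$-flow exists if and only if $\ba(U)\ge0$ for every vertex set $U$ that no edge of $G$ enters. For the complete graph the condition is $\sigma_k(\ba)\ge0$ for all $k$. In that case one $\ba$-flow is the \emph{path flow}, which sends $\sigma_k(\ba)$ along $(k,k+1)$ and uses no other edges.

\begin{defn}
Suppose $\flow_G(\ba)\neq\emptyset$. Let $\bmu(\ba)\in\R^E$ have coordinates $\mu_e(\ba)=\min\{f_e\mid\beff\in\flow_G(\ba)\}$. We say $\ba$ is \emph{reduced} if $\bmu(\ba)=\0$. The \emph{reduction} of $\ba$ is $\ba^\circ:=\ba-\Hs(\bmu(\ba))$.
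\end{defn}

It is immediate that
\begin{equation}\label{eq:shift}
\flow_G(\ba)=\flow_G(\ba^\circ)+\bmu(\ba),
\end{equation}
and hence that $\ba^\circ$ is reduced.

\subsection{Deformations}
The maximal normal cones of a polytope are those of its vertices. So the definition of a deformation can be restated as follows.

\begin{defn}\label{defn:def}
A polytope $Q\subset\R^E$ is a \emph{deformation} of a polytope $P\subset\R^E$ if for each vertex $\bv$ of $P$ there is a point $\bv'\in Q$ such that every linear functional minimized on $P$ at $\bv$ is minimized on $Q$ at $\bv'$.
\end{defn}

For $(\bb,\bbeta)\in\R^n\times\R^E$ put
\begin{equation}\label{eq:Q}
Q(\bb,\bbeta):=\{\beff\in\R^E\mid\Hs(\beff)=\bb,\ -\beff\le\bbeta\}=\flow_G(\bb+\Hs(\bbeta))-\bbeta.
\end{equation}
This description is \emph{tight} if each inequality is attained, or equivalently if $\bb+\Hs(\bbeta)$ is reduced. Following \cite{CL,LL}, the \emph{deformation cone} $\defcone(P)$ of $P=\flow_G(\ba)$ is the set of pairs $(\bb,\bbeta)$ for which \eqref{eq:Q} is a tight description of a deformation of $P$. Translations act by adding the vectors $(\Hs(\bw),-\bw)$ with $\bw\in\R^E$, and these form the kernel of $(\bb,\bbeta)\mapsto\bb+\Hs(\bbeta)$. The deformation cone \emph{modulo translations} is therefore the image of $\defcone(P)$ under this map.

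\begin{rmk}
We keep one inequality for each edge, while \cite{LL} starts from a minimal description of $P$. The two cones are linearly isomorphic. In both, the coordinates of a deformation are values of its support function that determine it, and such values are linear with respect to Minkowski sums and dilations.
\end{rmk}

\subsection{Prior work on chambers}
A vector $\ba\in\R^n$ is \emph{generic} if it lies on no hyperplane of the resonance arrangement, that is, if $\ba(S)\neq0$ for $\emptyset\ne S\subsetneq[n+1]$. Suppose $\ba$ is generic and $\flow_n(\ba)\ne\emptyset$. The \emph{Kostant chamber} of $\ba$ is the intersection of all the cones $\Hs(\R^T_{\ge0})$ that contain $\ba$, where $T$ is a spanning tree of the complete graph \cite{DS,GMP}. The following facts are needed only in Section \ref{sec:count}.

\begin{thm}\label{thm:prior}
\begin{enumerate}
\item \cite[Section 4]{KKS} $\log_2T_n\ge n^2-n\log_2n-O(n)$.
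\item \cite[Theorem 1]{GMP} $R_n>(n+1)2^{-n-1}T_n$ for $n\ge2$.
\item \cite[Table 1]{GMP} For $n=2,3,4,5$, the pairs $(R_n,K_{n+1})$ are $(6,7)$, $(32,48)$, $(370,820)$ and $(11292,44288)$.
\end{enumerate}
\end{thm}

\section{The deformation cone of a flow polytope}\label{sec:cone}

This section proves Theorem \ref{thm:cone} and then specializes it to the net flows needed later. We begin with two lemmas. Let $\cS(\ba)$ be the family of subsets of $E$ that contain the support of some $\ba$-flow.

\begin{lem}\label{lem:supp}
Suppose $\flow_G(\ba)\ne\emptyset$. Then $\bb\in C(\ba)$ if and only if $\cS(\ba)\subseteq\cS(\bb)$. In particular, $\bb\in C(\ba)$ implies $\flow_G(\bb)\neq\emptyset$ and $C(\bb)\subseteq C(\ba)$.
\end{lem}

\begin{proof}
If $\cS(\ba)\subseteq\cS(\bb)$, then every $\ba$-cut $S$ is a $\bb$-cut, so $\bb(S)\ge0$.

Conversely, let $\bb\in C(\ba)$ and let $T$ be a minimal member of $\cS(\ba)$. Then $T$ is a forest, since otherwise we could push flow around an undirected cycle until an edge is emptied. If $U$ is the vertex set of a component of $([n+1],T)$, then $U$ and its complement are $\ba$-cuts, so $\bb(U)=0$. Hence there is a vector $\bg\in\R^E$ supported in $T$ with $\Hs(\bg)=\bb$. For $e\in T$, let $S$ be the vertex set of the component of $T\setminus\{e\}$ containing the tail of $e$. Then $S$ is an $\ba$-cut and $g_e=\bb(S)\ge0$. Thus $T\in\cS(\bb)$.
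\end{proof}

\begin{lem}\label{lem:def}
Let $\ba$ be reduced.
\begin{enumerate}
\item If $\bb\in C(\ba)$, then $\bb$ is reduced and $\flow_G(\bb)$ is a deformation of $\flow_G(\ba)$.
\item If $Q$ is a deformation of $\flow_G(\ba)$ on which each coordinate has minimum zero, then $Q=\flow_G(\bb)$ for some $\bb\in C(\ba)$.
\end{enumerate}
\end{lem}

\begin{proof}
By linear programming duality, the functionals minimized on a flow polytope at a point $\beff$ are the sums of a linear combination of the $\eta_i$ and a non-negative combination of the coordinates outside $\supp(\beff)$. This gives the following.
\begin{itemize}
\item[($*$)] If $\beff$ is an $\ba$-flow and $\bg$ is a $\bb$-flow with $\supp(\bg)\subseteq\supp(\beff)$, then every functional minimized on $\flow_G(\ba)$ at $\beff$ is minimized on $\flow_G(\bb)$ at $\bg$.
\end{itemize}
When $\bb\in C(\ba)$, Lemma \ref{lem:supp} provides such a $\bg$ for every $\beff$. Both claims of (1) follow.

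For (2), let $\bv\mapsto\bv'$ be as in Definition \ref{defn:def}. The functionals $\pm\eta_i$ are minimized at every $\bv$, so $\Hs$ has a constant value $\bb$ on $Q$. Thus $Q\subseteq\flow_G(\bb)$. If $v_e=0$, then the $e$-th coordinate is minimized at $\bv$, and so $v'_e=0$. Hence $\supp(\bv')\subseteq\supp(\bv)$. The support of any $\ba$-flow contains that of a vertex, so Lemma \ref{lem:supp} gives $\bb\in C(\ba)$. Finally, each functional is minimized on $\flow_G(\ba)$ at some vertex $\bv$. By ($*$) it attains its minimum over $\flow_G(\bb)$ at the point $\bv'$ of $Q$. Therefore $Q=\flow_G(\bb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Every polytope in $\R^E$ has a unique translation on which all coordinates have minimum zero. With this in mind, part (1) follows from Lemma \ref{lem:def} applied to $\ba^\circ$, together with \eqref{eq:shift} and \eqref{eq:Q}.

Now let $G$ be complete, and write $\sigma_k=\sigma_k(\ba)$. The path flow shows that $\mu_{(i,j)}(\ba)=0$ for $j>i+1$. Fix $k\in[n]$, and let
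\[
U=[k-1]\cup\{k+1\},\qquad c=\max\{0,-\ba(U)\}=\max\{0,\sigma_k-\sigma_{k-1}-\sigma_{k+1}\}.
\]
The only edge entering $U$ is $(k,k+1)$, so $\mu_{(k,k+1)}(\ba)\ge c$. Let $\ba'$ be obtained from $\ba$ by subtracting $c$ at $k$ and adding $c$ at $k+1$. After $(k,k+1)$ is deleted, the sets with no entering edge are $U$ and the initial segments $[j]$. We have $\ba'(U)=\ba(U)+c\ge0$, $\ba'([k])=\min\{\sigma_k,\sigma_{k-1}+\sigma_{k+1}\}\ge0$, and $\ba'([j])=\sigma_j\ge0$ for $j\ne k$. By Gale's theorem some $\ba'$-flow avoids $(k,k+1)$. Hence $\mu_{(k,k+1)}(\ba)=c$ and $\sigma_k(\ba^\circ)=\sigma_k-c$, which is \eqref{eq:red}.

It remains to describe the cuts. Let $\delta=\ba(S)$, $s_k=\ba(S\cap[k])$ and $t_k=\ba([k]\setminus S)$. Condition \eqref{eq:cut} reads
\begin{equation}\label{eq:st}
s_k\ge0,\ t_k\ge0\quad(k\le i),\qquad\qquad s_k\ge\delta,\ t_k\ge-\delta\quad(k\ge i).
\end{equation}
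Suppose $\delta=0$. Then $S$ is a cut exactly when the restrictions of $\ba$ to $S$ and to its complement admit flows on the two induced complete graphs. This means that all $s_k$ and $t_k$ are non-negative, which is \eqref{eq:st}.

Suppose $\delta>0$. Then $S$ is a cut exactly when the same holds after $\delta$ units have been sent along some edge $(u,v)$ with $u\in S$ and $v\notin S$. In other words,
\begin{equation}\label{eq:uv}
s_k\ge0\ \ (k<u),\qquad s_k\ge\delta\ \ (k\ge u),\qquad t_k\ge0\ \ (k<v),\qquad t_k\ge-\delta\ \ (k\ge v).
\end{equation}
This implies \eqref{eq:st} with $i=u$. Conversely, assume \eqref{eq:st}. Since $s_i>0$, there is a largest $u\in S\cap[i]$. Since $t_i\ge0>t_{n+1}$, there is a smallest $v>i$ outside $S$. Then $s_k=s_i\ge\delta$ for $u\le k\le i$, and $t_k=t_i\ge0$ for $i\le k<v$. So \eqref{eq:uv} holds.
\end{proof}

\begin{ex}\label{ex:tesler}
Let $G$ be complete and $\ba\in\R^n_{>0}$. By \eqref{eq:red}, $\ba^\circ=(a_1,\dots,a_{n-1},0)$. The flow that sends everything directly to $n+1$ shows that the sets $\{1\},\dots,\{n\}$ and the complement of $\{n\}$ are $\ba^\circ$-cuts. Hence $C(\ba^\circ)\subseteq\R^{n-1}_{\ge0}\times\{0\}$. Equality holds, because a set $S$ with $\ba^\circ(S)\ge0$ either omits $n+1$ or contains $[n-1]$. So the deformation cone of $\tes_n(\ba)$ is given by
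\[
\eta_i(\bbeta)\ge-b_i\quad(1\le i\le n-1),\qquad \eta_n(\bbeta)=-b_n.
\]
The equation only determines $\beta_{(n,n+1)}$, the coordinate left out in \cite{LL}. This is \cite[Theorem 1.1]{LL}. We also get another form of the criterion in \cite[Theorem 1.2]{LL}: $\flow_n(\bb)$ is a deformation of $\tes_n(\ba)$ exactly when $\bb^\circ\in\R^{n-1}_{\ge0}\times\{0\}$.
\end{ex}

From now on $G$ is the complete graph. We call $\ba$ \emph{sorted} if $a_1,\dots,a_q>0>a_{q+1},\dots,a_{n+1}$ for some $q$. The next lemma is in essence the familiar description of the chambers of transportation polytopes; compare \cite{DS}.

\begin{lem}\label{lem:sorted}
If $\ba$ is sorted, then $C(\ba)$ is the closure of the face of the resonance arrangement that contains $\ba$. That is,
\[
C(\ba)=\{\bb\in\R^n\mid\bb(S)\ge0\text{ for all }S\subseteq[n+1]\text{ with }\ba(S)\ge0\}.
\]
\end{lem}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $\bb\in C(\ba)$ and $\ba(S)\ge0$. There is an edge from each vertex with $a_i>0$ to each vertex with $a_j<0$. So we can first meet all the demand in $S$ from the supply in $S$, and then send the remaining supply directly to the remaining demand, which lies outside $S$. This $\ba$-flow uses no edge entering $S$. By Lemma \ref{lem:supp} some $\bb$-flow has the same property, whence $\bb(S)\ge0$.
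\end{proof}

\begin{cor}\label{cor:one}
Suppose $a_1,\dots,a_{n-1}>0>a_n$ and $a_1+\dots+a_{n-2}\ge-a_n$. Then $\ba$ is reduced, and the deformation cone of $\flow_n(\ba)$ modulo translations is $C(\ba)$. It consists of the $\bb$ with $b_1,\dots,b_{n-1}\ge0$ such that, for all $I\subseteq[n-1]$,
\begin{equation}\label{eq:one}
\ba(I)\ge-a_n\ \Longrightarrow\ \bb(I)\ge-b_n,\qquad\qquad \ba(I)\le-a_n\ \Longrightarrow\ \bb(I)\le-b_n.
\end{equation}
\end{cor}

\begin{proof}
The hypotheses give $a_{n+1}<0$, so $\ba$ is sorted. The inequality $\sigma_k\le\sigma_{k-1}+\sigma_{k+1}$ is clear for $k\ne n-1$, and for $k=n-1$ it is the second hypothesis. So $\ba$ is reduced. Now apply Lemma \ref{lem:sorted}, replacing each set that contains $n+1$ by its complement.
\end{proof}

\begin{ex}
For $\ba=(2,2,2,-3)$, the cone $C(\ba)$ is defined by $b_i\le-b_4\le b_i+b_j$ for distinct $i,j\in[3]$. It is a cone over a triangular bipyramid, with rays
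\[
(1,1,0,-1),\quad(1,0,1,-1),\quad(0,1,1,-1),\quad(1,1,1,-1),\quad(1,1,1,-2).
\]
\end{ex}

The criterion of Lee and Liu can be tested in polynomial time. Unless $\mathrm{P}=\mathrm{NP}$, this is impossible for a general pair of flow polytopes.

\begin{cor}
Given $\ba,\bb\in\Z^n$ in binary, with non-empty flow polytopes, it is coNP-complete to decide whether $\flow_n(\bb)$ is a deformation of $\flow_n(\ba)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:cone}, a negative answer is certified by an $\ba^\circ$-cut $S$ with $\bb^\circ(S)<0$. It can be checked in polynomial time using \eqref{eq:red} and \eqref{eq:cut}. For hardness we use the standard reduction of \textsc{Subset Sum} to the comparison of two threshold functions. Given positive integers $w_1,\dots,w_k$ and $c$, let
\[
\ba=(2w_1,\dots,2w_k,\,2c+2,\,2c+2,\,-2c+1),
\]
and let $\bb$ be the same vector with last entry $-2c-1$. Both satisfy the hypotheses of Corollary \ref{cor:one}. By \eqref{eq:one}, $\bb\notin C(\ba)$ exactly when $\ba(I)=2c$ for some $I\subseteq[n-1]$, that is, when some of the $w_i$ sum to $c$.
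\end{proof}

\section{All pointed rational cones are deformation cones}\label{sec:univ}

We prove Theorem \ref{thm:univ} in two steps. A given polytope is first realized as a cell of a periodic hyperplane arrangement. That arrangement is then encoded by subset sums, so that Corollary \ref{cor:one} applies. Building large coefficients by repeated doubling is a common device in universality proofs; see for instance \cite{DO}. The additional ingredient here is a random shift modulo a large prime, which moves all unwanted hyperplanes away from the polytope.

Fix a full-dimensional lattice polytope
\[
P=\{\bx\in\R^d\mid\langle\bu_k,\bx\rangle\ge h_k\text{ for }1\le k\le m\},\qquad d\ge1,
\]
where each $\bu_k\in\Z^d$ is primitive and $h_k\in\Z$. Fix an integer $s\ge3$ larger than every $\|\bu_k\|_1$, and put $r=2s-1$. We work in $\R^D$, where $D=d+ms$, with coordinates $x_i$ for $i\in[d]$ and $y_{k,j}$ for $k\in[m]$, $j\in[s]$.

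\begin{defn}
For a prime $p$, let $V_p$ be the set of positive integers of the form $\lfloor p/2^i\rfloor$ with $i\ge0$. It contains $1$ and $p$. Let $\Lambda$ be the set of linear forms
\[
\pm x_i\quad(i\in[d]),\qquad\pm\nu y_{k,j}\quad(\nu\in V_p,\ k\in[m],\ j\in[s]).
\]
A linear form is \emph{short} if it is a sum of at most $r$ elements of $\Lambda$, with repetitions allowed. The \emph{cell} of a point $\bz^0\in\R^D$ is
\[
X(\bz^0):=\left\{\bz\in\R^D\ \middle|\ p\left\lfloor \ell(\bz^0)/p\right\rfloor\le\ell(\bz)\le p\left\lceil \ell(\bz^0)/p\right\rceil\text{ for every short form }\ell\right\}.
\]
\end{defn}

Cells are bounded, because the coordinates are short forms. The two steps are the following propositions.

\begin{prop}\label{prop:cell}
For every sufficiently large prime $p$ there is a rational point $\bz^0$ such that $X(\bz^0)$ is a translation of $P\times\{\0\}$.
\end{prop}

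\begin{prop}\label{prop:encode}
For every prime $p$ and every rational point $\bz^0$ there is a rational vector $\ba$, satisfying the hypotheses of Corollary \ref{cor:one}, such that $C(\ba)$ is linearly isomorphic to the cone over $\{1\}\times X(\bz^0)$.
\end{prop}

The facets of $P$ will come from the short forms
\[
\rho_k:=\langle\bu_k,\bx\rangle+y_{k,1}+\dots+y_{k,s}\qquad(k\in[m]).
\]
We first show that a short form cannot combine two of them.

\begin{lem}\label{lem:short}
There is a constant $c_0$, independent of $p$, such that the following holds for all large $p$. If a short form $\ell$ lies in the span of $\rho_1,\dots,\rho_m$ modulo $p$, then there are $k\in[m]$ and an integer $c$ with $|c|\le c_0$ such that
\[
\ell\equiv c\rho_k\pmod p\qquad\text{and}\qquad\ell(\bx,\0)=c\langle\bu_k,\bx\rangle\quad\text{for all }\bx\in\R^d.
\]
\end{lem}

\begin{proof}
Write $\ell\equiv\sum_kc_k\rho_k$. If $c_k\not\equiv0$, then $\ell$ involves all of $y_{k,1},\dots,y_{k,s}$. A short form involves at most $r<2s$ variables, so $\ell\equiv c_k\rho_k$ for a single $k$. Write $\ell(\bx,\0)=\langle\bw,\bx\rangle$. Then $\|\bw\|_1\le r$ and $\bw\equiv c_k\bu_k$.

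As $\bu_k$ is primitive, we can fix $\bv_k\in\Z^d$, independent of $p$, with $\langle\bu_k,\bv_k\rangle=1$. The integer $c=\langle\bw,\bv_k\rangle$ is congruent to $c_k$ and is bounded independently of $p$. The vector $\bw-c\bu_k$ is divisible by $p$ and is also bounded independently of $p$. So it vanishes when $p$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
Fix an integer $B\ge r\max_{\bx\in P}\|\bx\|_\infty$. Then $|\ell(\bx,\0)|\le B$ for every short form $\ell$ and every $\bx\in P$.

The forms $\rho_k$ are linearly independent over $\F_p$. Choose $\bzeta\in\F_p^D$ uniformly at random among the solutions of
\[
\rho_k(\bzeta)=-h_k\qquad(k\in[m]).
\]
Call a short form \emph{free} if it is not in the span of the $\rho_k$ modulo $p$. For a free form $\ell$, the value $\ell(\bzeta)$ is uniformly distributed in $\F_p$. It is therefore congruent to one of $-B,\dots,B$ with probability at most $(2B+1)/p$. There are at most $(|\Lambda|+1)^r=O((\log p)^r)$ short forms. So for large $p$ some $\bzeta$ avoids all these events. Lift it to $\Z^D$, put
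\[
P'=\bzeta+(P\times\{\0\}),
\]
and let $\bz^0$ be a rational point in the relative interior of $P'$. By construction, no free form takes a value in $p\Z$ on $P'$. We claim that $X(\bz^0)=P'$.

Let $\bz\in X(\bz^0)$. The form $py_{k,j}$ is short, and its value at $\bz^0$ lies in $p\Z$. Thus it has the same value at $\bz$, and $\bz=\bzeta+(\bx,\0)$ for some $\bx\in\R^d$. Writing $\rho_k(\bzeta)=\kappa_kp-h_k$ with $\kappa_k\in\Z$, we have
\[
\rho_k(\bz)=\kappa_kp+\langle\bu_k,\bx\rangle-h_k.
\]
The same formula at $\bz^0$ gives $\rho_k(\bz^0)\ge\kappa_kp$, and so $\rho_k(\bz)\ge\kappa_kp$. Hence $\bx\in P$, and $X(\bz^0)\subseteq P'$.

For the opposite inclusion, it suffices by continuity to show that each short form $\ell$ is either constant on $P'$ or avoids $p\Z$ on the relative interior of $P'$. We know this for free forms. For any other short form, Lemma \ref{lem:short} gives
\[
\ell(\bzeta+(\bx,\0))\in c\,(\langle\bu_k,\bx\rangle-h_k)+p\Z,\qquad |c|\le c_0.
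\]
If $c=0$, then $\ell$ is constant on $P'$. If $c\ne0$ and $p$ is large, then $0<|c\,(\langle\bu_k,\bx\rangle-h_k)|<p$ throughout the interior of $P$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:encode}]
Write $X=X(\bz^0)$. Choose a positive multiple $L$ of $p$ such that $|\lambda(\bz)|\le L$ for all $\lambda\in\Lambda$ and $\bz\in X$. Put $M=(2r+2)L$ and $t=r(M+L)$. These are multiples of $p$, and
\begin{equation}\label{eq:gap}
r(M+L)=t<(r+1)(M-L).
\end{equation}
Let $[n-1]$ consist of $t/p+1$ \emph{light} indices, followed by $r|\Lambda|$ \emph{heavy} indices. Give each heavy index $i$ a label $\lambda_i\in\Lambda$, using every label $r$ times. Define an injective linear map $\Phi\colon\R\times\R^D\to\R^n$ by
\[
\Phi(\tau,\bz)_i=\begin{cases}
p\tau,&\text{if $i$ is light},\\
M\tau+\lambda_i(\bz),&\text{if $i$ is heavy},\\
-t\tau,&\text{if }i=n,
\end{cases}
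\]
and let $\ba=\Phi(1,\bz^0)$. The first $n-1$ entries of $\ba$ are positive, and the light ones sum to $t+p$. So Corollary \ref{cor:one} applies. We show that $C(\ba)$ is the image under $\Phi$ of the cone over $\{1\}\times X$.

First let $\bz\in X$ and $\bb=\Phi(1,\bz)$. Then $b_1,\dots,b_{n-1}>0$. Let $I\subseteq[n-1]$. If $I$ contains more than $r$ heavy indices, then both $\ba(I)$ and $\bb(I)$ exceed $t$, by \eqref{eq:gap}. Otherwise there are a short form $\ell$ and an integer $\kappa$ with
\[
\ba(I)-t=\ell(\bz^0)-\kappa p,\qquad\bb(I)-t=\ell(\bz)-\kappa p,
\]
and \eqref{eq:one} follows from the definition of $X$. Thus $\bb\in C(\ba)$.

Conversely, let $\bb\in C(\ba)$. Every set $I$ of $t/p$ light indices has $\ba(I)=t$, and hence $\bb(I)=-b_n$. It follows that the light entries of $\bb$ have a common value $p\tau$ with $\tau\ge0$, and that $b_n=-t\tau$. For heavy $i$, put $\theta_i=b_i-M\tau$.

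Let $J$ be a set of at most $r$ heavy indices, and let $\ell=\sum_{i\in J}\lambda_i$. By \eqref{eq:gap}, the number $\ba(J)=|J|M+\ell(\bz^0)$ lies in $[0,t]$. Round it down to a multiple $w$ of $p$, and add $(t-w)/p$ light indices to $J$. The resulting set $I$ has $\ba(I)\ge t$, so \eqref{eq:one} gives $\bb(J)\ge w\tau$. Rounding up gives an upper bound in the same way. Together they say that
\begin{equation}\label{eq:theta}
\tau p\left\lfloor\ell(\bz^0)/p\right\rfloor\ \le\ \sum_{i\in J}\theta_i\ \le\ \tau p\left\lceil\ell(\bz^0)/p\right\rceil.
\end{equation}
In particular, $\sum_{i\in J}\theta_i=0$ whenever the labels in $J$ sum to the zero form.

Applying this to pairs with opposite labels, we see that $\theta_i$ depends only on $\lambda_i$, say $\theta_i=\theta(\lambda_i)$, and that $\theta(-\lambda)=-\theta(\lambda)$. Let $\bz\in\R^D$ have coordinates $\theta(x_i)$ and $\theta(y_{k,j})$. Each $\nu\in V_p$ with $\nu>1$ equals $2\nu'+\epsilon$ for some $\nu'\in V_p$ and $\epsilon\in\{0,1\}$. For $y=y_{k,j}$, the relation $-\nu y+\nu'y+\nu'y+\epsilon y=0$ involves at most $4\le r$ labels. So $\theta(\nu y)=2\theta(\nu'y)+\epsilon\theta(y)$. By induction on $\nu$ we get $\theta(\lambda)=\lambda(\bz)$ for all $\lambda\in\Lambda$, which means $\bb=\Phi(\tau,\bz)$.

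Every short form $\ell$ arises from some $J$, and the middle term of \eqref{eq:theta} is then $\ell(\bz)$. If $\tau>0$, these inequalities say that $\bz/\tau\in X$. If $\tau=0$, they force $\bz=\0$. In either case $(\tau,\bz)$ lies in the cone over $\{1\}\times X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Clearly (3) implies (2). By Theorem \ref{thm:cone}, the cone in (2) is some $C(\ba^\circ)$, which is rational and polyhedral. By Lemma \ref{lem:supp} it lies in $\Hs(\R^E_{\ge0})$, which is pointed because $G$ is acyclic. So (2) implies (1).

Assume (1). If $\dim C=0$, take $\ba=(1,-1)$, whose flow polytope is a point. If $\dim C=1$, take $\ba=(1,1,-1)$, for which Corollary \ref{cor:one} gives the ray $b_1=b_2=-b_3\ge0$. Otherwise, $C$ is linearly isomorphic to the cone over $\{1\}\times P$ for a full-dimensional lattice polytope $P\subset\R^d$ with $d\ge1$. Translating $P$ does not change this cone up to linear isomorphism. So Propositions \ref{prop:cell} and \ref{prop:encode}, with Corollary \ref{cor:one}, give a rational $\ba$ with the required signs and deformation cone. A positive multiple of $\ba$ is integral and has the same cone.
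\end{proof}

\section{The number of deformation cones}\label{sec:count}

In this section we prove Theorem \ref{thm:count}. The idea is that, by Lemma \ref{lem:sorted}, Kostant chambers and resonance chambers agree on sorted vectors.

For $q+q'=n+1$, let $\cR(q,q')$ be the set of chambers of the resonance arrangement in $\R^n$ on which the first $q$ of the $n+1$ coordinates are positive and the last $q'$ are negative. It is empty if $q$ or $q'$ is zero. Put $W_n=\sum_{q+q'=n+1}|\cR(q,q')|$. The arrangement is invariant under permutations of the $n+1$ coordinates, so
\begin{equation}\label{eq:RW}
R_n=\sum_{q+q'=n+1}\binom{n+1}{q}|\cR(q,q')|\le\binom{n+1}{\lfloor(n+1)/2\rfloor}W_n.
\end{equation}

\begin{lem}\label{lem:compare}
We have $W_n\le K_n\le2^nN_n$ and $N_n\le\sum_{k=0}^n2^k\binom{2^n}{k}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:supp}, $C(\ba)$ is the intersection of the cones $\Hs(\R^T_{\ge0})$ over the minimal $T\in\cS(\ba)$. For generic $\ba$ these $T$ are exactly the spanning trees whose cones contain $\ba$, so $C(\ba)$ is the Kostant chamber of $\ba$. Lemma \ref{lem:sorted} now gives $W_n\le K_n$.

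Lemma \ref{lem:supp} also shows that $C(\ba)$ and $\cS(\ba)$ determine each other. Together with Theorem \ref{thm:cone}, it shows that $N_n$ is the number of different cones $C(\ba^\circ)$. By \eqref{eq:shift},
\[
\cS(\ba)=\{F\in\cS(\ba^\circ)\mid F\supseteq\supp\bmu(\ba)\},
\]
and $\supp\bmu(\ba)$ is a subset of the $n$ edges $(k,k+1)$. Hence $K_n\le2^nN_n$.

Finally, if $\ba$ and $\bb$ lie in the same relatively open face of the resonance arrangement, then each belongs to the cone of the other, so $C(\ba)=C(\bb)$. Thus $N_n$ is at most the number of faces. An arrangement of $h$ hyperplanes in $\R^n$ has at most $\sum_{k\le n}2^k\binom hk$ faces. This follows by induction, since a new hyperplane adds at most twice the number of faces of the arrangement induced on it.
\end{proof}

For part (2) of the theorem we need a finer estimate. Let $c$ be a chamber of the resonance arrangement in $\R^n$, and let $\bx\in c$. For $j\in[n+1]$ put
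\[
m_j(c)=\#\{S\subseteq[n+1]\setminus\{j\}\mid x_j\cdot\bx(S)\ge0\}.
\]
Let $m^+(c)$ and $m^-(c)$ be the averages of $m_j(c)$ over the $j$ with $x_j>0$ and with $x_j<0$, respectively. The next lemma counts chambers along lines, as in the classical lower bound for threshold functions \cite{YI}.

\begin{lem}\label{lem:split}
$\displaystyle W_{n+1}\ge\sum_{q+q'=n+1}\ \sum_{c\in\cR(q,q')}\bigl(m^+(c)+m^-(c)\bigr)$.
\end{lem}

\begin{proof}
Fix $q,q'\ge1$ with $q+q'=n+2$. Replacing coordinates $q$ and $q+1$ by their sum defines a map
\[
\cR(q,q')\longrightarrow\cR(q-1,q')\cup\cR(q,q'-1).
\]
Let $c\in\cR(q-1,q')$. Choose $\bx\in c$ so that the sums $\bx(S)$ with $S\subseteq[n+1]\setminus\{q\}$ are pairwise distinct. Replace the negative coordinate $x_q$ by the pair $(\xi,x_q-\xi)$, where $\xi>0$. The new vector is generic unless $\xi=-\bx(S)$ for one of these sets $S$, which happens for exactly $m_q(c)-1$ values of $\xi$. So as $\xi$ varies we visit $m_q(c)$ different chambers in $\cR(q,q')$, all of which map to $c$.

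Symmetrically, each $c\in\cR(q,q'-1)$ has at least $m_q(c)$ preimages. Averaging over permutations of the coordinates of equal sign, we obtain
\[
|\cR(q,q')|\ge\sum_{c\in\cR(q-1,q')}m^-(c)+\sum_{c\in\cR(q,q'-1)}m^+(c).
\]
Summing over $q$ gives the lemma.
\end{proof}

\begin{lem}\label{lem:fourier}
If $n\ge6$, $q+q'=n+1$ and $c\in\cR(q,q')$, then $m^+(c)+m^-(c)>\binom{n+1}{q}$.
\end{lem}

\begin{proof}
If $q=1$, then counting only sets of negative coordinates gives $m^-(c)\ge2^{n-1}>n+1$. The case $q'=1$ is symmetric. Assume $q,q'\ge2$, so that $1/q+1/q'\le7/10$.

Let $\bx\in c$. For $S\subseteq[n+1]$, put $\epsilon_j(S)=1$ if $j\in S$ and $\epsilon_j(S)=-1$ otherwise. Let
\[
\varphi_j=2^{-n-1}\sum_{S}\epsilon_j(S)\sgn\bx(S)=-2^{-n}\sum_{S\not\ni j}\sgn\bx(S),
\]
where the second expression comes from pairing $S$ with its complement. The functions $\epsilon_j$ are orthonormal for the uniform measure, so $\sum_j\varphi_j^2\le1$ by Bessel's inequality.

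Among the $2^n$ sets $S\not\ni j$, one is empty, $m_j(c)-1$ have a sum of the same sign as $x_j$, and $2^n-m_j(c)$ have a sum of the opposite sign. Thus $2^n|\varphi_j|=|2^n-2m_j(c)+1|$, and so $m_j(c)>2^{n-1}(1-|\varphi_j|)$. By the Cauchy--Schwarz inequality,
\[
m^+(c)+m^-(c)>2^{n-1}\left(2-\sqrt{1/q+1/q'}\right)>0.29\cdot2^{n+1}.
\]
On the other hand, $2^{-n-1}\binom{n+1}{\lfloor(n+1)/2\rfloor}$ is non-increasing in $n$, and equals $35/128<0.29$ at $n=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Lemma \ref{lem:compare}, \eqref{eq:RW} and Theorem \ref{thm:prior}(2) give, for $n\geq 2$,
\[
4^{-n-1}T_n\le K_n\le2^nN_n\le 2^n\sum_{k=0}^n2^k\binom{2^n}{k}=2^{n^2-n\log_2n+O(n)}.
\]
So (1) follows from Theorem \ref{thm:prior}(1).

For $n\ge6$, Lemmas \ref{lem:compare}, \ref{lem:split} and \ref{lem:fourier}, with the equality in \eqref{eq:RW}, give $K_{n+1}\ge W_{n+1}>R_n$. The cases $2\le n\le5$ are covered by Theorem \ref{thm:prior}(3). This proves (2).

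For (3), we combine Theorem \ref{thm:prior}(2), \eqref{eq:RW} and $W_{n+1}\le K_{n+1}$ to get
\begin{equation}\label{eq:TK}
T_{n+1}<\frac{2^{n+2}}{n+2}\binom{n+2}{\lfloor(n+2)/2\rfloor}K_{n+1}=O\bigl(4^nn^{-3/2}\bigr)\,K_{n+1}.
\end{equation}
If $K_{n+1}/T_n$ were bounded, we would have $T_{n+1}/T_n=O(4^nn^{-3/2})$. Multiplying these estimates would give $\log_2T_n\le n^2-\frac32n\log_2n+O(n)$, contradicting Theorem \ref{thm:prior}(1).
\end{proof}

\begin{rmk}
According to a recent preprint of Xie \cite[Theorem 1]{Xie}, $T_n\sim2\binom{2^n-1}{n}$, so that $T_{n+1}/T_n\sim2^{2n+1}/n$. With this input, \eqref{eq:TK} yields $K_{n+1}\ge c\sqrt n\,T_n$ for a constant $c>0$. The inequality $K_{n+1}<\frac12T_n$ then fails for all sufficiently large $n$. We do not know the first $n\ge3$ at which it fails.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BV} W.~Baldoni and M.~Vergne. Kostant partitions functions and flow polytopes. \emph{Transform. Groups}, 13:447--469, 2008.

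\bibitem{CDGRY} F.~Castillo, J.~Doolittle, B.~Goeckner, M.~S. Ross, and L.~Ying. Minkowski summands of cubes. arXiv:2009.07252.

\bibitem{CL} F.~Castillo and F.~Liu. Deformation cones of nested braid fans. arXiv:1710.01899.

\bibitem{DO} J.~A. De~Loera and S.~Onn. All linear and integer programs are slim 3-way transportation programs. \emph{SIAM J. Optim.}, 17:806--821, 2006.

\bibitem{DS} J.~A. De~Loera and B.~Sturmfels. Algebraic unimodular counting. \emph{Math. Program.}, 96:183--203, 2003.

\bibitem{Gale} D.~Gale. A theorem on flows in networks. \emph{Pacific J. Math.}, 7:1073--1082, 1957.

\bibitem{GMP} S.~C. Gutekunst, K.~M\'esz\'aros, and T.~K. Petersen. Root cones and the resonance arrangement. \emph{Electron. J. Combin.}, 28(1):P1.12, 2021. Numbering as in arXiv:1903.06595.

\bibitem{HPS} A.~Higashitani, A.~Padrol, and R.~Sanyal. Indecomposability of $0/1$-polytopes. arXiv:2605.22594.

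\bibitem{Hille} L.~Hille. Quivers, cones and polytopes. \emph{Linear Algebra Appl.}, 365:215--237, 2003.

\bibitem{KKS} J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.}, 8:223--240, 1995.

\bibitem{Kuhne} L.~K\"uhne. The universality of the resonance arrangement and its Betti numbers. arXiv:2008.10553.

\bibitem{LL} Y.~Lee and F.~Liu. Deformation cones of Tesler polytopes. arXiv preprint, December 2022.

\bibitem{McM} P.~McMullen. Representations of polytopes and polyhedral sets. \emph{Geom. Dedicata}, 2:83--99, 1973.

\bibitem{MMR} K.~M\'esz\'aros, A.~H. Morales, and B.~Rhoades. The polytope of Tesler matrices. \emph{Selecta Math. (N.S.)}, 23:425--454, 2017.

\bibitem{Xie} X.~Xie. Boolean threshold functions, neuron capacity, and memory retrieval. arXiv:2609.29756.

\bibitem{YI} S.~Yajima and T.~Ibaraki. A lower bound of the number of threshold functions. \emph{IEEE Trans. Electronic Computers}, EC-14:926--929, 1965.

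\end{thebibliography}

\end{document}
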